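\documentclass[aps,prd,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Classification of the Pais-Uhlenbeck Oscillators with No Negative
Norm Energy Eigenstates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Pais-Uhlenbeck oscillator with equation of motion
$$\prod_r\left(\frac{d^2}{dt^2}+\omega_r^2\right)^{N_r}q=0$$
describes one Fourier mode of a higher derivative field. Its positive
energy quantization has an indefinite metric, but Mannheim and Davidson
found that in the equal frequency fourth order case no energy eigenstate
has negative norm. We determine all the oscillators with this property,
for any order, any pattern of coincident positive frequencies, and any
number of decoupled coordinates. We obtain the Jordan form of the
Hamiltonian and the metric at every level, and find that the eigenstates,
taken modulo null states, are the joint invariants of a system of binary
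forms. For a suitable overall sign of the action, the equal frequency
theory of order $2N$ has no negative norm eigenstate if and only if $N$ is
odd or is equal to $2$ or $4$. In all other equal frequency cases we locate
the lowest ghost, which at twelfth order contains eighteen quanta. The
property fails for the pure fourth order field, whatever conserved
nondegenerate metric obeying Wick's theorem is used, but it holds for a
pure sixth order field in a box. We also construct interacting oscillators
for which it holds at every positive value of the coupling.
\end{abstract}

\maketitle

\section{Introduction}

Higher derivative field equations such as
\begin{equation}
\prod_r(\partial_0^2-\nabla^2+M_r^2)^{N_r}\phi(\bar{x},t)=0
\label{field}
\end{equation}
are of interest because their propagators fall off rapidly in the
ultraviolet \cite{Stelle}. When they are quantized with positive energies
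the space of states contains vectors of negative norm, or ghosts. If the
masses are distinct and all $N_r$ equal one, some of these vectors are
energy eigenstates. If the propagator has multiple poles, the Hamiltonian
cannot be diagonalized, and it becomes a real question whether any
eigenstate has negative norm. We shall call a theory {\it ghost-free} if
none does \cite{noteHeisenberg}.

A Fourier mode of $\phi$ obeys the Pais-Uhlenbeck equation \cite{PU}
\begin{equation}
P\left(-\frac{d^2}{dt^2}\right)q=0~,\qquad
P(z)=\gamma\prod_r(z-\omega_r^2)^{N_r}=\sum_{k=0}^N\alpha_kz^k~,
\label{eom}
\end{equation}
where $\omega_r^2=\bar{k}^2+M_r^2$, $N=\sum_rN_r$, and $\gamma$ is real
and nonzero. We take $\omega_1>\omega_2>\dots>0$. The associated
Lagrangian is
\begin{equation}
L=\frac{1}{2}\sum_{k=0}^N\alpha_k\left(\frac{d^kq}{dt^k}\right)^2~.
\label{lag}
\end{equation}

Mannheim and Davidson \cite{MD} quantized the case $N=2$ by the method of
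Dirac. They found that it becomes ghost-free at equal frequencies, and
asked whether this extends to field theory. Bolonek and Kosi\'nski
\cite{BK} showed that each level of that model is a single Jordan block,
and objected that all of its excited eigenstates have zero norm. The model
has since been studied by means of $PT$ symmetry \cite{BM} and of a
spectrum-generating algebra \cite{FMT}. Fring and Marquette \cite{FM}
recently treated the equal frequency sixth order oscillator. They
decomposed every level under an $sl_2$ algebra and computed the Jordan
blocks of the first three excited levels, but noted that their algebra
does not by itself determine the Jordan form. As far as we know, it has
not been determined which oscillators beyond fourth order are ghost-free
\cite{noteOther}.

Here we answer this question for every Lagrangian of the form
(\ref{lag}), and for every sum of such Lagrangians. In Secs.~II--IV we
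construct the Fock space and find all the Jordan blocks together with the
metric on each of them. In Sec.~V we classify the ghost-free theories. They
form one infinite family and a short list of exceptions, and the model of
Ref.~\cite{MD} is one of the exceptions. The members of the infinite family
have infinitely many eigenstates of positive norm, so that the objection of
Ref.~\cite{BK} does not apply to them. In Sec.~VI we show that they alone
remain ghost-free as field theories, and that they admit ghost-free
interactions.

\section{Classical Dirac Hamiltonian}

Following the treatment of $N=2$ in Ref.~\cite{MD}, we replace $q$ and its
first $N-1$ derivatives by coordinates $x_0,\dots,x_{N-1}$ and use
\begin{equation}
L'=\frac{\gamma}{2}\dot{x}_{N-1}^2+\frac{1}{2}\sum_{k=0}^{N-1}\alpha_kx_k^2
+\sum_{k=0}^{N-2}\lambda_k(\dot{x}_k-x_{k+1})~.
\end{equation}
Let $p_k$ be the conjugate of $x_k$. The primary constraints are
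$\varphi_k=p_k-\lambda_k$ and $\varphi_k'=p_{\lambda_k}$, with $k\le N-2$.
Their only nonzero brackets are $\{\varphi_k,\varphi'_k\}=-1$, so they are
second class. Each correction term in the Dirac bracket contains a Poisson
bracket with some $\varphi'_k$, and this vanishes for functions of the
$x_k$ and $p_k$. These variables therefore remain canonical, and
elimination of the multipliers gives the Ostrogradski Hamiltonian
\begin{equation}
H=\frac{p_{N-1}^2}{2\gamma}+\sum_{k=0}^{N-2}p_kx_{k+1}
-\frac{1}{2}\sum_{k=0}^{N-1}\alpha_kx_k^2~.
\label{ham}
\end{equation}
Hamilton's equations are $\dot{x}_k=x_{k+1}$ for $k\le N-2$,
$\dot{x}_{N-1}=p_{N-1}/\gamma$, and $\dot{p}_k=\alpha_kx_k-p_{k-1}$ with
$p_{-1}=0$. They reproduce Eq.~(\ref{eom}) for $q=x_0$, and give
\begin{equation}
x_k=q^{(k)}~,\qquad
p_k=(-1)^{N-1-k}\gamma\,q^{(2N-1-k)}+\text{lower derivatives}~.
\label{mom}
\end{equation}

\section{Constructing the Fock space}

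We set $\hbar=1$, fix a unit of time, and impose
$[x_k,p_l]=i\delta_{kl}$. By Eq.~(\ref{mom}) we then have $[q^{(k)},q]=0$
for $k\le 2N-2$, and $[q^{(2N-1)},q]=i(-1)^N/\gamma$. The commutator
$[q(t),q(0)]$ is the solution of Eq.~(\ref{eom}) with these initial values.
The integral $(2\pi i)^{-1}\oint dE\,e^{-iEt}/P(E^2)$, taken around all the
poles, solves the same equation. On expanding the contour to infinity we
see that it has the same initial values. Separating the positive and
negative poles, we obtain
\begin{equation}
[q(t),q(t')]=W(t-t')-W(t'-t)~,\qquad
W(t)=\sum_r\mathop{\rm Res}_{E=\omega_r}\frac{e^{-iEt}}{P(E^2)}~.
\label{comm}
\end{equation}

Near $E=\omega_r$ we write
\begin{equation}
\frac{1}{P(E^2)}=\frac{s_r\,\rho_r(E)^2}{(E-\omega_r)^{N_r}}~,\qquad
s_r=(-1)^{N_1+\dots+N_{r-1}}\,{\rm sgn}\,\gamma~,
\label{signs}
\end{equation}
where $\rho_r$ is analytic, and is positive for real $E$. We define mode
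functions by the Taylor expansion
\begin{equation}
\rho_r(E)e^{-iEt}=\sum_{j\ge0}f_{r,j}(t)(E-\omega_r)^j~.
\end{equation}
The function $f_{r,j}$ is $e^{-i\omega_rt}$ times a polynomial of degree
exactly $j$, and it obeys $i\dot{f}_{r,j}=\omega_rf_{r,j}+f_{r,j-1}$, with
$f_{r,-1}=0$. We put $d_r=N_r-1$. The $f_{r,j}$ with $j\le d_r$ and their
complex conjugates form a basis of solutions of Eq.~(\ref{eom}), so that
there is a unique expansion
\begin{equation}
q(t)=\sum_r\sum_{j=0}^{d_r}f_{r,j}(t)\,c_{r,j}+{\rm H.c.}
\end{equation}

Evaluating the residues in Eq.~(\ref{comm}) gives
\begin{equation}
W(t-t')=\sum_rs_r\sum_{j+j'=d_r}f_{r,j}(t)\bar{f}_{r,j'}(t')~.
\end{equation}
On comparing coefficients we find that the $c_{r,j}$ commute with each
other, and with the help of $[q,H]=i\dot{q}$ we obtain
\begin{equation}
[c_{r,j},c^\dagger_{r',j'}]=s_r\delta_{rr'}\delta_{j+j',d_r}~,\qquad
[H,c^\dagger_{r,j}]=\omega_rc^\dagger_{r,j}+c^\dagger_{r,j+1}~,
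\label{alg}
\end{equation}
where $c^\dagger_{r,d_r+1}=0$. These relations fix $H$ up to a constant:
\begin{equation}
H=E_0+\sum_rs_r\sum_{j=0}^{d_r}
(\omega_rc^\dagger_{r,j}+c^\dagger_{r,j+1})\,c_{r,d_r-j}~.
\end{equation}
Equation (\ref{ham}) is symmetrically ordered, and a linear change of
variables preserves this ordering. Hence $E_0=\sum_rN_r\omega_r/2$.

The Fock space consists of the polynomials in the $c^\dagger_{r,j}$ acting
on a vacuum with $c_{r,j}|\Omega\rangle=0$ and
$\langle\Omega|\Omega\rangle=1$. Its scalar product is fixed by
Eq.~(\ref{alg}), and by the norm of a state we mean
$\langle\psi|\psi\rangle$. The two-point function of $q$ is $W$, which is
an integral around one contour enclosing all the $\omega_r$. It is
therefore continuous when frequencies merge, and by Wick's theorem so are
all the vacuum expectation values. The degenerate theory is thus the limit
of the nondegenerate one, in whatever manner the frequencies are brought
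together.

For one frequency and $N=2$, the substitution
$c_0=2\omega|\gamma|^{1/2}a$, $c_1=4\omega^2|\gamma|^{1/2}b$ gives
$[a,a^\dagger]=[b,b^\dagger]=0$ and
\begin{equation}
[a,b^\dagger]=\frac{1}{8\gamma\omega^3}~,\qquad
[H,a^\dagger]=\omega(a^\dagger+2b^\dagger)~,\qquad
[H,b^\dagger]=\omega b^\dagger~.
\label{MDalg}
\end{equation}
This is the limiting operator algebra of Ref.~\cite{MD}.

We call the set of operators with a given $r$ a {\it cell} of size $N_r$
and sign $s_r$. From now on we allow any finite collection of cells obeying
Eq.~(\ref{alg}), with arbitrary signs and with positive frequencies that
need not be distinct. This covers any number of Pais-Uhlenbeck coordinates.

\section{Constructing the energy eigenstates}

\subsection{Finding the Jordan blocks}

We put $\ell_r=d_r/2$ and $m=j-\ell_r$, and define
$A^\dagger_{r,m}=[(d_r-j)!/j!]^{1/2}c^\dagger_{r,j}$. Equation (\ref{alg})
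becomes
\begin{eqnarray}
[A_{r,m},A^\dagger_{r',m'}]&=&s_r\delta_{rr'}\delta_{m,-m'}~,
\nonumber\\
{}[H,A^\dagger_{r,m}]&=&\omega_rA^\dagger_{r,m}
+[(\ell_r-m)(\ell_r+m+1)]^{1/2}A^\dagger_{r,m+1}~.
\label{spinalg}
\end{eqnarray}
The square root is the matrix element of the raising operator for spin
$\ell_r$. We therefore introduce angular momentum operators $J_x,J_y,J_z$
that annihilate the vacuum, and under which the $A^\dagger_{r,m}$ form a
standard multiplet of spin $\ell_r$. This spin is an internal label,
unrelated to rotations in space. If $\hat{n}_r$ counts the quanta in cell
$r$, then
\begin{equation}
H=E_0+\sum_r\omega_r\hat{n}_r+J_+~,
\label{HJ}
\end{equation}
since the two sides agree on the vacuum and have the same commutators with
all creation operators.

The sector with given occupation numbers $n_r$ is finite dimensional and
splits into multiplets $|L,M\rangle$. By Eq.~(\ref{HJ}), each multiplet is
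one Jordan block of size $2L+1$, with eigenvalue $E_0+\sum_rn_r\omega_r$
and with the single eigenvector $|L,L\rangle$. To count the blocks we put
$D=\sum_rn_rd_r$, and let $\nu_w$ be the number of monomials in the sector
whose indices $j$ add up to $w$. These are the monomials with $J_z=w-D/2$.
Their generating function is a product of Gaussian binomials,
\begin{equation}
\sum_w\nu_wx^w=\prod_r\prod_{k=1}^{d_r}\frac{1-x^{n_r+k}}{1-x^k}~.
\label{gauss}
\end{equation}
Spin $L=D/2-w$ thus occurs $\nu_w-\nu_{w-1}$ times, where $\nu_{-1}=0$
\cite{noteSL2}.

\subsection{Finding the norms}

We introduce an auxiliary positive scalar product $(\psi,\psi')$, namely
the ordinary bosonic one for which the states
$A^\dagger_{r,m}|\Omega\rangle$ are orthonormal. The operators
$J_x,J_y,J_z$ are Hermitian with respect to it, so we may choose the
multiplets orthonormal and with the standard phases. By
Eq.~(\ref{spinalg}) and Wick's theorem, the physical product is
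\begin{equation}
\langle\psi|\psi'\rangle=(\psi,C\psi')~,
\end{equation}
where $C$ replaces every $A^\dagger_{r,m}$ in a polynomial by
$s_rA^\dagger_{r,-m}$. (For one quantum at fourth order with $\gamma>0$,
this is the operator $C$ of Ref.~\cite{MD}, up to a rescaling of the
basis.)

The rotation $R=e^{-i\pi J_x}$ acts on any standard multiplet as
\begin{equation}
R|L,M\rangle=(-i)^{2L}|L,-M\rangle~.
\label{rot}
\end{equation}
For spin $1/2$ this is the identity $e^{-i\pi\sigma_1/2}=-i\sigma_1$, and
the general case follows on taking symmetric tensor powers. For one quantum
in cell $r$ we therefore have $C=\chi_rR$, where
\begin{equation}
\chi_r=s_r\,i^{\,N_r-1}~.
\label{chi}
\end{equation}
Both $C$ and $R$ act on a product of creation operators factor by factor.
On the whole Fock space we thus have
\begin{equation}
C=R\prod_r\chi_r^{\hat{n}_r}~.
\label{CR}
\end{equation}
Applying Eq.~(\ref{rot}) once more, now to the total spin, we reach the
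following result.

{\it In the sector $(n_r)$ the Hamiltonian has $\nu_w-\nu_{w-1}$ Jordan
blocks of size $2L+1=D-2w+1$, for each integer $w$ with $0\le w\le D/2$.
The blocks are mutually orthogonal, and within each of them}
\begin{equation}
\langle L,M|L,M'\rangle=(-1)^w\prod_rs_r^{n_r}\;\delta_{M,-M'}~.
\label{gram}
\end{equation}
{\it In particular, an eigenvector $|L,L\rangle$ with $L>0$ is orthogonal
to every eigenvector, including itself. The singlets of the sector are
eigenvectors, and on them the metric is definite, with sign
$\prod_r\chi_r^{n_r}$.}

For one cell of size two, level $n$ is a single multiplet of spin $n/2$,
and we recover the results of Refs.~\cite{MD,BK}. For one cell of size
three, the blocks at level $n$ have sizes $2n+1,2n-3,2n-7,\dots$. This
extends to all $n$ the sizes found in Ref.~\cite{FM} for $n\le3$. The
lowest excited singlet of that cell, which appears as an eigenvector in
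Ref.~\cite{FM}, is created by
\begin{equation}
Q^\dagger=2c_0^\dagger c_2^\dagger-(c_1^\dagger)^2~.
\label{Q}
\end{equation}
Direct use of Eq.~(\ref{alg}) gives $[H,Q^\dagger]=2\omega Q^\dagger$ and
$\langle\Omega|QQ^\dagger|\Omega\rangle=6$, in agreement with
Eq.~(\ref{gram}).

\section{Classifying the ghost-free theories}

\subsection{Connection with the invariants of binary forms}

By Eq.~(\ref{gram}), the norm of any linear combination of eigenvectors is
the norm of its singlet part. This remains true when different sectors have
the same energy, since different sectors are orthogonal. We define the
{\it physical space} to be the span of the eigenvectors modulo those of its
vectors that are orthogonal to the whole span. It is isomorphic to the
space of singlets.

The spin $\ell_r$ representation extends to $SL(2,\mathbb{C})$. It is
self-dual, and it is realized on the binary forms of order $d_r$, that is,
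the homogeneous polynomials $F_r(u,v)$ of degree $d_r$. We may therefore
regard the creation operators of cell $r$ as linear coordinates on the
space of such forms. A state is then a polynomial $I(F_1,F_2,\dots)$ in
their coefficients, and $n_r$ is its degree in $F_r$. A singlet is a joint
$SL(2,\mathbb{C})$ invariant of the forms.

The theory is ghost-free precisely when $\prod_r\chi_r^{n_r}=1$ in every
sector that contains a singlet. Equivalently, it is ghost-free precisely
when
\begin{equation}
I(\chi_1F_1,\chi_2F_2,\dots)=I(F_1,F_2,\dots)
\quad\text{for every invariant }I~.
\label{crit}
\end{equation}

\subsection{Solving the ghost-free condition}

Equation (\ref{crit}) certainly holds if all the $\chi_r$ equal one, and we
now find its other solutions. For a cell of size one, $F_r$ is itself an
invariant. Such a cell must have $\chi_r=s_r=1$, and it then drops out of
Eq.~(\ref{crit}). We may thus assume that all $d_r\ge1$. Let
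$\delta=\sum_rd_r$ be the total number of roots of the forms on the Riemann
sphere.

Suppose that Eq.~(\ref{crit}) holds and that $\delta\ge3$. Choose forms
whose $\delta$ roots are all distinct, so that the discriminant of
$\prod_rF_r$, which is a joint invariant, is nonzero. A M\"obius map is
determined by its action on three points. Any set of forms with nonzero
discriminant therefore has a finite stabilizer and a three-dimensional
orbit. The boundary of such an orbit would consist of orbits of lower
dimension with the same discriminant. There are none, and so the orbit is
closed.

The invariants of a reductive group separate its closed orbits \cite{GIT}.
By Eq.~(\ref{crit}), the sets $(F_r)$ and $(\chi_rF_r)$ must then lie on
the same orbit, so that for some $g\in SL(2,\mathbb{C})$
\begin{equation}
g\cdot F_r=\chi_rF_r\quad\text{for all }r~.
\end{equation}
The M\"obius map defined by $g$ permutes the roots of each $F_r$. If this
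map is the identity, then $g=\pm1$ and $\chi_r=(\pm1)^{d_r}$. Each $\chi_r$
is then real, so each $d_r$ is even by Eq.~(\ref{chi}), and hence all the
$\chi_r$ equal one. In the following three cases we can choose the roots so
that the map must be the identity.

(i) Let $\delta\ge5$. Given a nontrivial permutation of the roots, take a
root $z$ that is sent to a different root $z'$, and take four roots that
include $z$ but not $z'$. A M\"obius map inducing the permutation would
equate the cross ratio of these four roots with that of their images. The
second cross ratio depends on $z'$ and the first does not, so the equality
is a nontrivial algebraic condition. There are finitely many permutations,
and generic roots violate all of these conditions.

(ii) Let $\delta=4$, with some $d_r=1$. The only nontrivial permutations
that preserve a generic cross ratio are the three double transpositions.
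None of them has a fixed point, whereas the root of the linear form must
be fixed.

(iii) Let the orders be $(1,1,1)$. The map then fixes three points.

The only sets of orders that remain, including those with $\delta<3$, are
\begin{equation}
(1)~,\quad(2)~,\quad(3)~,\quad(4)~,\quad(1,1)~,\quad(1,2)~,\quad(2,2)~.
\end{equation}
A quartic has an invariant of degree three, which forces $\chi=1$. Two
linear forms have a bilinear invariant, as do two quadratics, and this
forces $\chi_1\chi_2=1$. The resultant of a linear form $F_1$ and a
quadratic $F_2$ has degrees $(2,1)$. Since $\chi_1^2=-1$, it forces
$\chi_2=-1$.

Apart from the case in which all $\chi_r=1$, we are thus left with the six
candidates in the first two columns of the following table, where
$\tau=\pm i$:
\begin{equation}
\begin{array}{ccc}
\text{orders}&(\chi_r)&\text{normal form}\\ \hline
(1)&\tau&\xi u\\
(2)&-1&\xi u^2+\zeta v^2\\
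(3)&\tau&v(\xi u^2+\zeta v^2)\\
(1,1)&(\tau,-\tau)&(\xi u,\ \zeta v)\\
(1,2)&(\tau,-1)&(\xi u,\ \xi'u^2+\zeta'v^2)\\
(2,2)&\quad(-1,-1)\quad&(\xi u^2+\zeta v^2,\ \xi'u^2+\zeta'v^2)
\end{array}
\end{equation}
In each row a generic set of forms can be brought to the normal form by
$SL(2,\mathbb{C})$. One takes linear forms or linear factors as
coordinates, completes a square, or diagonalizes two quadratics
simultaneously. The substitution $(u,v)\to(\tau u,-\tau v)$ has determinant
one, and it multiplies each normal form by the listed $\chi_r$. Equation
(\ref{crit}) therefore holds on a dense set, and hence everywhere.

Writing $N^s$ for a cell of size $N$ and sign $s$, and using
Eq.~(\ref{chi}), we have proved our main result.

{\it A system of cells is ghost-free if and only if one of the following
holds.}

{\it (A) Every cell has odd size and sign $s_r=(-1)^{(N_r-1)/2}$.}

{\it (B) Apart from any number of cells $1^+$, the system is one of}
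\begin{equation}
\{2^\pm\}~,\quad\{3^+\}~,\quad\{4^\pm\}~,\quad
\{2^+,2^-\}~,\quad\{2^\pm,3^+\}~,\quad\{3^+,3^+\}~.
\label{list}
\end{equation}

\subsection{Specializing to a single coordinate}

For the Lagrangian of Eq.~(\ref{lag}) the signs are fixed by
Eq.~(\ref{signs}). In case (A) all sizes are odd, so the signs alternate.
In case (B) all cells of odd size have positive sign. Since successive
cells of odd size have opposite signs, there can be at most one of them,
and if there is one then $\gamma>0$. Two cells of size two then have
opposite signs just when the odd cell lies between them.

{\it The oscillator of Eq.~(\ref{lag}) is thus ghost-free if and only if
its multiplicities $(N_1,N_2,\dots)$, listed in order of decreasing
frequency, are among the following:}
\begin{equation}
\begin{array}{lll}
{\rm (A)}\quad&(1,3,1,3,\dots)\ {\rm modulo}\ 4~,&\gamma>0~;\\
&(3,1,3,1,\dots)\ {\rm modulo}\ 4~,&\gamma<0~;\\
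{\rm (B)}&(2),\ (4)~,&\gamma\ne0~;\\
&(3),\ (1,2),\ (2,1),\ (1,4),\ (4,1),\ (2,3),\ (3,2),\ (2,1,2)~,\quad
&\gamma>0~.
\end{array}
\label{single}
\end{equation}
The sequences in (A) may have any finite length, including length one. In
particular, the equal frequency theory of order $2N$ is ghost-free
precisely when $N=2,3$ or $4$, or when $N$ is odd and
${\rm sgn}\,\gamma=(-1)^{(N-1)/2}$.

The physical space of an equal frequency theory is the ring of invariants
of one form of order $N-1$, which for low orders is classical \cite{GY}. A
linear form has only constant invariants, so that at fourth order only the
vacuum survives. The invariants of a quadratic and of a cubic are generated
by their discriminants, of degrees two and four. Those of a quartic are
freely generated by invariants of degrees two and three. With
$k,l=0,1,2,\dots$, the physical spectra at sixth, eighth and tenth order
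are therefore
\begin{equation}
E=\left(\tfrac{3}{2}+2k\right)\omega~,\qquad
E=(2+4k)\omega~,\qquad
E=\left(\tfrac{5}{2}+2k+3l\right)\omega~.
\end{equation}
All these states have positive norm, provided that $\gamma>0$ at tenth
order. The physical excitations are composite, with no single quantum among
them. A spectrum of this kind was proposed in Ref.~\cite{MD} by way of a
second, singular, limiting procedure. At these orders it arises in the Fock
space itself.

\subsection{Locating the lowest ghost}

When an equal frequency theory is not ghost-free, we can also find the
smallest number $n_*$ of quanta in an eigenstate of negative norm. Let
$h(d,n)$ be the number of independent invariants of degree $n$ of a form of
order $d$. Equation (\ref{gauss}) for a single cell is symmetric in $d$ and
$n$, which gives Hermite's reciprocity law $h(d,n)=h(n,d)$.

Besides the facts just quoted, we use the following published results. The
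invariants of the quintic have generators of degrees $4,8,12,18$, and those
of the sextic have generators of degrees $2,4,6,10,15$ \cite{GY}. The form
of order seven has invariants of degree $14$ \cite{DL}. The form of order
ten has an invariant of degree two, and its lowest invariants of odd degree
have degree nine \cite{BP}.

Let $N$ be even, so that $d=N-1$ is odd and $\chi=\pm i$. The ghosts are
then the invariants of degree $n\equiv2$ modulo $4$. For odd $d$,
reciprocity shows that $h(d,2)=0$, that $h(d,6)>0$ just when $d\ge15$, and
that $h(d,10)>0$ just when $d\ge9$. For $d=7$ the first such degree is
therefore $14$, while for $d=5$ it is $18$. Thus
\begin{equation}
\begin{array}{c|cccc}
N\ \text{even}&\quad6\quad&\quad8\quad&\quad10,12,14\quad&
\quad16,18,\dots\\ \hline
n_*&18&14&10&6
\end{array}
\end{equation}
At twelfth order the first seventeen excited levels contain no eigenstate
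of negative norm. The ghost at the eighteenth level is Hermite's skew
invariant of the quintic.

Now let $N$ be odd, with the sign of $\gamma$ for which $\chi=-1$. The
ghosts are the invariants of odd degree. By reciprocity, degree one occurs
only for $d=0$, and degree three just when $4$ divides $d$. For $d\equiv2$
modulo $4$, degree five occurs just when $d\ge18$. The cases $d=6$ and
$d=10$ were quoted above, and $h(14,7)=h(7,14)>0$. Thus
\begin{equation}
\begin{array}{c|cccccc}
N\ \text{odd},\ \chi=-1&\quad1\quad&\quad5,9,13,\dots\quad&\quad7\quad&
\quad11\quad&\quad15\quad&\quad19,23,27,\dots\\ \hline
n_*&1&3&15&9&7&5
\end{array}
\end{equation}

\section{Extending the ghost-free theories}

\subsection{Passing to field theory}

We now quantize Eq.~(\ref{field}) in a periodic box, with Lagrangian
density $(\gamma/2)\,\phi\prod_r(\nabla^2-\partial_0^2-M_r^2)^{N_r}\phi$
and $M_1>M_2>\dots\ge0$. We drop the zero point energy, and omit the mode
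$\bar{k}=0$ if a mass vanishes. Each real Fourier mode has the Lagrangian
of Eq.~(\ref{lag}), with sizes and signs that do not depend on $\bar{k}$.

A polynomial in the creation operators involves only finitely many cells,
so the field is ghost-free just when all its finite subsystems are. Each
type of cell now occurs infinitely often, and by Eq.~(\ref{list}) no
ghost-free system contains three copies of a cell with $\chi_r\ne1$.
{\it The free field is therefore ghost-free if and only if its
multiplicities belong to the family (A) of Eq.~(\ref{single}).} The lowest
order higher derivative example is the pure sixth order field with
$\gamma<0$.

For the pure fourth order field, the question raised in Ref.~\cite{MD} thus
has a negative answer. The ghost can be displayed explicitly. Modes of
definite momentum are unitary combinations of the sine and cosine modes,
and they too obey Eq.~(\ref{MDalg}). For $\bar{k}\ne\bar{p}$ we set
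\begin{equation}
|G\rangle=(\omega_pa^\dagger_{\bar{k}}b^\dagger_{\bar{p}}
-\omega_kb^\dagger_{\bar{k}}a^\dagger_{\bar{p}})|\Omega\rangle~.
\label{G}
\end{equation}
The terms in $b^\dagger_{\bar{k}}b^\dagger_{\bar{p}}$ cancel in
$H|G\rangle$, and for either sign of $\gamma$ we find
\begin{equation}
H|G\rangle=(\omega_k+\omega_p)|G\rangle~,\qquad
\langle G|G\rangle=-\frac{1}{32\gamma^2\omega_k^2\omega_p^2}~.
\end{equation}

One might try to remove such states by changing the scalar product. Suppose
that the one-particle product is replaced by any nondegenerate Hermitian
form for which $H$ is Hermitian, and that this form is extended to the Fock
space by Wick's theorem. The one-particle generalized eigenspaces of $H$
are finite dimensional and mutually orthogonal. Now a matrix with real
eigenvalues that is Hermitian for a nondegenerate form has a Jordan basis
in which different blocks are orthogonal, with Gram matrix
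$\pm\delta_{j+j',d}$ on a block of size $d+1$ \cite{GLR}. The new product
thus leads back to Eq.~(\ref{alg}), with at most a change of the signs.

Among three cells of the same even size $N=d+1$, two must have the same
sign. For these two cells consider
\begin{equation}
\sum_{j=0}^d(-1)^jc^\dagger_{1,j}c^\dagger_{2,d-j}|\Omega\rangle~.
\end{equation}
The shift terms of Eq.~(\ref{alg}) cancel in pairs, so this is an energy
eigenstate. Its norm is $(-1)^dNs_1s_2=-N$. {\it A field with some even
$N_r$ therefore has two-particle eigenstates of negative norm for every
such scalar product.}

\subsection{Adding interactions}

We return to a finite system of type (A), with $N=\sum_rN_r$. All the spins
$\ell_r$ are integers, and Eq.~(\ref{CR}) reduces to $C=R$. Representations
of integer spin are real. In each cell we can therefore choose combinations
$B^\dagger_a$ of the creation operators that are orthonormal for the
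auxiliary product, on which rotations act by real matrices, and on which
$R$ is diagonal with entries $\eta_a=\pm1$.

We denote the auxiliary adjoint by a star and the frequency of the cell
containing $B^\dagger_a$ by $\omega_a$, and put
\begin{equation}
Y_a=\frac{B_a^\dagger+(B_a^\dagger)^*}{(2\omega_a)^{1/2}}~.
\end{equation}
For the auxiliary product these are the coordinates of $N$ ordinary
oscillators. The completion of the Fock space is thus $L^2(\mathbb{R}^N)$,
and the $J_i$ generate real orthogonal transformations of the $Y_a$.

The physical adjoint is $O^\dagger=CO^*C$, so that
$Y_a^\dagger=\eta_aY_a$. We put $X_a=Y_a$ when $\eta_a=1$, and $X_a=iY_a$
when $\eta_a=-1$. The $X_a$ are then physically Hermitian, and so are real
linear combinations of the $x_k$ and $p_k$ of Sec.~II.

Now let $U(Y)$ be any real polynomial that is bounded below and invariant
under the rotations generated by the $J_i$. Invariance under $R$ means that
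each of its monomials has even total degree in the variables with
$\eta_a=-1$. Hence $U$ is a real polynomial in the commuting $X_a$, and is
a real interaction term for the Hamiltonian of Eq.~(\ref{ham}). By
Eq.~(\ref{HJ}),
\begin{equation}
H+U=K+J_+~,\qquad
K=\frac{1}{2}\sum_a\left(-\frac{\partial^2}{\partial Y_a^2}
+\omega_a^2Y_a^2\right)+U(Y)~.
\end{equation}

The operator $K$ is a Schr\"odinger operator whose potential is smooth and
tends to $+\infty$. It is therefore essentially self-adjoint, has compact
resolvent, and has a nondegenerate ground state with a positive wave
function \cite{RS}. We define $H+U$ on the span of the eigenfunctions of
$K$. This span is dense, and for $U=0$ it is the Fock space.

Since $K$ commutes with the rotations, each of its finite dimensional
eigenspaces splits into multiplets. Each multiplet is again a Jordan block
of $K+J_+$, with the eigenvalue of $K$ and with eigenvector $|L,L\rangle$.
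Since $C=R$, Eq.~(\ref{rot}) shows that this eigenvector is orthogonal to
all eigenvectors if $L>0$, and that the physical and auxiliary products
agree on the singlets. The ground state is a singlet, because it is
nondegenerate.

{\it For every such $U$, the eigenvalues of $H+U$ are thus real and bounded
below, no eigenstate has negative norm, and the ground state has positive
norm. The completed physical space consists of the rotation invariant
functions in $L^2(\mathbb{R}^N)$, and on it the evolution is the unitary
group $e^{-iKt}$.}

The simplest example is the equal frequency sixth order oscillator with
$\gamma<0$. Here $\sum_a(B_a^\dagger)^2$ creates the two-quantum singlet
with norm six. With a suitable common phase for the $B_a^\dagger$, it
therefore equals the $Q^\dagger$ of Eq.~(\ref{Q}). For any $\kappa>0$ we
may take the quartic interaction
\begin{equation}
U=\kappa\Big(\sum_aY_a^2\Big)^2
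=\frac{\kappa}{4\omega^2}\left(Q+Q^\dagger+2\hat{n}+3\right)^2~,
\end{equation}
which does not conserve the number of quanta. The physical states are the
$s$ waves in three dimensions. Their energies are exactly the odd parity
levels of the anharmonic oscillator
$-\frac{1}{2}\partial_y^2+\frac{1}{2}\omega^2y^2+\kappa y^4$.

We conclude that the absence of negative norm eigenstates at fourth order
is an exceptional case, which is lost when a second copy of the oscillator
is added. In the family (A) the property survives the addition of any
number of such modes, and of the interactions just described. These
interactions are special, and we make no claim for one such as $q^4$ that
breaks the internal rotation symmetry. Our field theory results are for
free fields in a box. Whether the singlet sector can be made compatible
with local, Lorentz invariant interactions remains an open question.

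\end{document}
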